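# Potentials for non-traditional costs: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a cost may take the value $+\infty$, a set with a potential is $c$-path-bounded, but the converse fails. We prove that a set has a potential if and only if it is a countable union of subsets on which the path bounds are uniform in one endpoint. The spaces, the cost and the set are arbitrary. We then find the exact condition on the pattern of infinite values under which path-boundedness yields potentials with local a priori bounds. For Borel costs we characterize the analytic sets that have Borel potentials. Finally, we show that for the relativistic heat cost path-boundedness suffices in dimension one only.

## 1. Introduction

For a real-valued cost, a set has a potential exactly when it is $c$-cyclically monotone. This is the theorem of Rockafellar [Roc], Rochet [Ro] and Rüschendorf [Rü]. It fails for *non-traditional* costs, those which may take the value $+\infty$. Artstein-Avidan, Sadovsky and Wyczesany [ASW] introduced a stronger necessary condition, $c$-path-boundedness. The corrected form of their main theorem says that this condition is sufficient if the set is countable or has no "infinite black hole". Bartz, Bauschke and Gao [BBG, Question Q1] ask which assumptions make it sufficient, and give three further sufficient conditions. We answer this question with a characterization.

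Fix sets $X,Y$, a cost $c:X\times Y\to(-\infty,\infty]$ with domain $D=\{c<\infty\}$, and a non-empty set $G\subset D$. For $p=(x,y)$ and $q=(z,w)$ in $G$ put
$$\alpha(p,q)=c(x,y)-c(z,y)\in[-\infty,\infty).$$
The *graph of $G$* has an edge $p\to q$ when $\alpha(p,q)>-\infty$. A *path* is a sequence $p_1\to\dots\to p_m$ with $m\ge1$, and its *gain* is $\sum_{k<m}\alpha(p_k,p_{k+1})$. We write $p\preceq q$ if there is a path from $p$ to $q$. Let $F(p,q)$ be the supremum of the gains of these paths, with $\sup\emptyset=-\infty$. The set $G$ is *$c$-path-bounded* if $F<\infty$ everywhere.

**Definition 1.** A set $A\subset G$ is *bounded in $G$* if for every $p\in G$,
$$\sup_{q\in A}\ \max\{F(p,q),F(q,p)\}<\infty .$$

The paths here may use all of $G$. Path-boundedness says that single points are bounded in $G$. Our main theorem identifies what is missing.

**Theorem 1.1.** *For arbitrary $X$, $Y$, $c$ and $G$, the following are equivalent.*

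1. *$G$ has a $c$-potential.*
2. *$G$ is a countable union of sets that are bounded in $G$.*
3. *There is $h:G\to[0,\infty)$ with $F(p,q)\le h(p)+h(q)$ for all $p,q\in G$.*

*Given $h$ as in (3), there is a $c$-potential $\varphi$ with $|\varphi(x)|\le h(x,y)$ on $G$.*

The black hole hypothesis concerns only the graph of $G$, so one may ask for the best hypothesis of this kind. Let $E$ be a directed graph on a set $I$, containing all loops. A *system on $E$* is a function $\alpha:I\times I\to[-\infty,\infty)$ that vanishes on the diagonal and is finite exactly on $E$. A *solution* is a function $f:I\to\mathbb R$ with
$$\alpha(i,j)\le f(i)-f(j)\qquad(i,j\in I).\tag{1}$$
Gains, $F$, path-boundedness and bounded sets are defined as before. For a path-bounded system and a finite non-empty $T\subset I$, put
$$\|\alpha\|_T=\max\{|F(k,l)|:\ k,l\in T,\ k\preceq l\}.$$

**Definition 2.** An *anchoring* of $E$ assigns to each $i\in I$ a finite set $S(i)\subset I$ containing $i$, with the following property. For every path from $i$ to $j$ there are a vertex $v$ of the path and a point $t\in S(i)\cap S(j)$ such that
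$$\big(v\in S(i)\text{ and }t\preceq v\big)\quad\text{or}\quad\big(v\in S(j)\text{ and }v\preceq t\big).$$

**Theorem 1.2.** *The following are equivalent.*

1. *$E$ has an anchoring.*
2. *There are finite non-empty sets $T(i)\subset I$ and functions $\Phi_i:[0,\infty)\to[0,\infty)$ such that every path-bounded system $\alpha$ on $E$ has a solution with $|f(i)|\le\Phi_i(\|\alpha\|_{T(i)})$ for all $i$.*

*If $S$ is an anchoring, one may take $T=S$ and $\Phi_i(s)=2s$. In particular, a $c$-path-bounded set whose graph has an anchoring has a $c$-potential.*

The hypotheses of [ASW], and those of the first two main results of [BBG], all produce anchorings (Section 4). The estimate in (2) is part of the characterization. Without it, the class of graphs in question depends on the axioms of set theory (Remark 3.3).

Applications to transport need measurable potentials. For Polish $X,Y$, a *Borel pair for $G$* consists of Borel functions $\varphi:X\to[-\infty,\infty)$ and $\psi:Y\to[-\infty,\infty)$ such that $\varphi(x)+\psi(y)\le c(x,y)$ everywhere, with equality at every point of $G$. Let $\mathcal A$ be the $\sigma$-algebra generated by the analytic subsets of $X\times Y$.

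**Theorem 1.3.** *Let $X,Y$ be Polish, $c$ Borel and $G$ analytic. The following are equivalent.*

1. *$G$ has a Borel pair.*
2. *$G$ is a countable union of sets in $\mathcal A$ that are bounded in $G$.*
3. *No continuous map $\mathbb L\to X\times Y$ takes every fan to an escaping sequence.*

The space $\mathbb L$ and its fans form one fixed configuration, independent of $c$ and $G$. They are defined in Section 3.4, as are escaping sequences. Condition (3) thus plays the role that the absence of positive cycles plays in the classical theorem.

Path-bounded sets without a potential were already constructed in [ASW2] and [BBG]. We show that they occur for Brenier's relativistic heat cost [Br], which is convex and is continuous on its closed domain. They even occur as compact supports of optimal plans.

**Theorem 1.4.** *On $\mathbb R^d\times\mathbb R^d$ let $c(x,y)=1-\sqrt{1-|x-y|^2}$ for $|x-y|\le1$, and $c(x,y)=+\infty$ otherwise.*

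1. *If $d=1$, every $c$-path-bounded set has a $c$-potential.*
2. *If $d\ge2$, some $c$-path-bounded Borel set has no $c$-potential.*
3. *If $d\ge3$, there is a probability measure $\gamma$ with compact $c$-path-bounded support which is the only plan of finite cost between its marginals, and such that no set of full $\gamma$-measure has a $c$-potential.*

We do not know whether (3) holds for $d=2$.

**Structure of the paper.** Section 2 recalls the background and earlier results, and constructs the examples of Theorem 1.4. Section 3 proves Theorems 1.1–1.3. Section 4 derives the earlier sufficient conditions and some new ones, including Theorem 1.4(1).

## 2. Costs, paths and potentials

### 2.1. The $c$-class and the $c$-subgradient

The $c$-transform of $\psi:Y\to[-\infty,\infty]$ is
$$\psi^c(x)=\inf\{c(x,y)-\psi(y):(x,y)\in D\}.$$
The transform of a function on $X$ is defined symmetrically. Functions of the form $\psi^c$ make up the *$c$-class*. The *$c$-subgradient* $\partial^c\varphi$ consists of those $(x,y)\in D$ for which $\varphi(x)$ and $\varphi^c(y)$ are finite and have sum $c(x,y)$. A *$c$-potential* for $G$ is a $c$-class function $\varphi$ with $G\subset\partial^c\varphi$.

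### 2.2. Gains

Consider any system $\alpha$. Summing (1) along a path shows that every solution satisfies
$$F(i,j)\le f(i)-f(j).\tag{2}$$
If the system is path-bounded, concatenation of paths gives
$$F(i,j)+F(j,k)\le F(i,k),\qquad F(i,i)=0.\tag{3}$$
The equality holds because a cycle of positive gain could be repeated.

If $\varphi$ is a $c$-potential for $G$, then $f(x,y)=\varphi(x)$ solves the system of $G$. To see this, subtract $\varphi(z)+\varphi^c(y)\le c(z,y)$ from $\varphi(x)+\varphi^c(y)=c(x,y)$.

Every system comes from a cost: take $X=Y=I$, let $G$ be the diagonal, and put $c(j,i)=-\alpha(i,j)$.

### 2.3. Known results

An *infinite black hole* is an infinite proper subset of $G$ that no edge leaves. Theorem 1.1 of [ASW], as corrected in [ASW2], gives a potential for a $c$-path-bounded set that is countable or has no infinite black hole. Bartz, Bauschke and Gao [BBG] obtain a potential for a $c$-path-bounded set in each of the following cases.

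- **(R1)** There is a finite set $\Omega\subset G$ such that every point of $G$ has a path to $\Omega$, or such that every point has a path from $\Omega$.
- **(R2)** $X,Y$ are separable metric spaces, $D$ is open and $c|_D$ is continuous.
- **(R3)** $X=Y=\mathbb R$, and $c$ and $G$ satisfy certain monotonicity and regularity assumptions.

Beiglböck, Goldstern, Maresch and Schachermayer [BGMS] construct Borel potentials outside null sets, and characterize their existence for a given plan by robust optimality. Theorem 1.3 has no exceptional set.

Several tools are borrowed. The reduction to the inequalities (1) is from [ASW]. The function $F$ and inequality (3) appear in [BBG], where $F$ is called the maximal inner variation. The formula in Lemma 3.2 is a form of McShane's extension formula [Mc]. Definition 2 is modelled on the Freese–Nation property [FN] and on the colouring number of a graph [EH]. Theorem 1.3 rests on Lecomte's version [Le] of the Kechris–Solecki–Todorcevic dichotomy [KST], and on the standard technique of iterating the separation theorem.

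### 2.4. A path-bounded set in the plane with no potential

In this subsection and the next, $c$ is the cost of Theorem 1.4. Every pair $(x,y)$ that we use has $|x-y|=1$. Hence $(x,y)\to(z,w)$ exactly when $|y-z|\le1$, and this edge has gain
$$\sqrt{1-|y-z|^2}\in[0,1].$$
Embedding an example in a higher dimension does not change its system. Let $C\subset[0,1]$ be the middle-thirds Cantor set. A *gap* is a component $J=(l,r)$ of $[0,1]\setminus C$.

*Proof of Theorem 1.4(2).* Identify $\mathbb R^2$ with $\mathbb C$. Let $B$ be $C$ with the left endpoints of the gaps removed. The Borel set $G$ consists of the points
$$q_{b,n}=\big(2n\,e^{ib},\ (2n-1)e^{ib}\big),\qquad b\in B,\ n\ge1,$$
and, for each gap $J=(l,r)$, of the chain
$$p_{J,k}=\Big(e^{il}\big(k+\tfrac65i\big),\ e^{il}\big(k+\tfrac45+\tfrac35i\big)\Big),\qquad k\in\mathbb Z,\ k\ge k_J .$$
We take $k_J\ge1$ so large that both coordinates of each $p_{J,k}$ have argument in $J$ and lie at distance greater than $1$ from the ray $\mathbb R_+e^{ir}$. They are then at distance greater than $1$ from every point with argument in $[r,1]$. In particular, no edge joins two different chains.

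The edges other than loops are as follows.

- Among the points $q_{b,n}$, the only edges are $q_{b,n}\to q_{b,n-1}$, with gain $0$. This is the equality case of the triangle inequality.
- There is no edge from $q_{b,n}$ to $p_{J,k}$. For $b\ge r$ this follows from the choice of $k_J$. For $b\le l$, rotate by $e^{-il}$. The two relevant points then have imaginary parts at most $0$ and equal to $6/5$.
- Within a chain, the only edges are $p_{J,k}\to p_{J,k+1}$, with gain $\sqrt{3/5}$.
- If $p_{J,k}\to q_{b,n}$, then $b<l$, because $l\notin B$. After rotation, the imaginary and real parts give $\frac35+2n\sin(l-b)\le1$ and $k\le2n+1$. So $k$ is bounded in terms of $J$ and $b$.

A path ending at $q_{b,n}$ therefore either has gain $0$, or runs along one chain $J$, leaves it at an index bounded in terms of $J$ and $b$, and gains nothing afterwards. A path ending in a chain stays in that chain, and its gain is determined by its endpoints. Thus $G$ is $c$-path-bounded.

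Fix $J$ and $n$ with $2n-1\ge k_J$. The second coordinate of $p_{J,2n-1}$ is at distance $\sqrt{2/5}<1$ from $2ne^{il}$. Hence $p_{J,2n-1}\to q_{b,n}$ for all $b\in B$ close enough to $l$. Since $n$ can be arbitrarily large,
$$F(p_{J,k_J},q_{b,1})\to\infty\qquad\text{as }b\to l,\ b\in B.\tag{4}$$

Suppose that $f$ is a solution, and let $B_N=\{b\in B:|f(q_{b,1})|\le N\}$. By (2) and (4), the closure of $B_N$ contains no left endpoint of a gap. These endpoints are dense in $C$, so $B_N$ is nowhere dense in $C$. But the sets $B_N$ cover all but countably many points of $C$. This contradicts Baire's theorem. ∎

### 2.5. A compact example

*Proof of Theorem 1.4(3).* We work in $\mathbb R^3$. For $a\in C$ put
$$s_a=\big((0,a,-1),(0,a,0)\big),\qquad e_a=\big((1,a,0),(1,a,1)\big),\qquad o_a=\big((0,a,1),(-1,a,1)\big).$$
For a gap $J=(l,r)$ with length $\delta$ and midpoint $m$, put
$$\theta=\delta/4,\qquad \xi=\sqrt{1-\delta^2/4},\qquad \eta=\sqrt{1-\theta^2},\qquad N_J=64\delta^{-4}\in\mathbb N .$$
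The *bridge* over $J$ consists of the points
$$p_{J,\tau}=\big((\xi,\tau,0),\ (\xi,\tau+\theta,\eta)\big),$$
where $\tau$ runs from $m-\delta/8$ to $m-\delta/16$ in $N_J$ equal steps. Let $G$ consist of all $s_a,e_a,o_a$ and all bridges. The bridge over $J$ is finite and lies within $O(\delta)$ of $e_l$, so $G$ is compact.

*The edges.* Among the points $s_a,e_a,o_a$, the only edges other than loops are $s_a\to e_a$, $e_a\to o_a$ and $s_a\to o_a$. All have gain $0$. No edge leads from $e_a$ or $o_a$ to a bridge, or from a bridge to $s_a$. Three cases remain.

(a) We have $s_a\to p_{J,\tau}$ exactly when $|\tau-a|\le\delta/2$. Since $a\in C$, this forces $a\in[l-\delta/8,l]$. Conversely, for every $a\in C\cap[l-\delta/8,l]$ there is an edge from $s_a$ to the first point of the bridge.

(b) We have $p_{J,\tau}\to o_b$ exactly when $(\tau+\theta-b)^2+(1-\eta)^2\le\delta^2/4$. Since $b\in C$, this forces $b\in[r,r+3\delta/16]$. Conversely, for every $b\in C\cap[r,r+\delta/8]$ there is an edge from the last point of the bridge to $o_b$. Indeed, in this case $|\tau+\theta-b|\le7\delta/16$ and $1-\eta\le\theta^2\le\delta/16$.

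(c) The unit ball about $(\xi,\tau+\theta,\eta)$ meets the plane $\{x_3=0\}$ in the disc with centre $(\xi,\tau+\theta,0)$ and radius $\theta$. On this disc $x_2\in[\tau,\tau+2\theta]\subset J$. So $p_{J,\tau}$ has no edge to any $e_a$ or to another bridge, and $p_{J,\tau}\to p_{J,\tau'}$ exactly when $\tau\le\tau'$. A step of size $\varepsilon=\delta/(16N_J)$ has gain
$$\sqrt{\varepsilon(2\theta-\varepsilon)}\ge\sqrt{\varepsilon\theta}=\frac{\delta}{8\sqrt{N_J}} .$$
Crossing the bridge step by step therefore gains at least $\delta\sqrt{N_J}/8=1/\delta$.

*Path-boundedness.* A path meets at most one bridge. Its gain is $0$ if it meets none, and at most $N_J+2$ if it meets the bridge over $J$. In the second case, either an endpoint of the path lies on that bridge, or the path goes from some $s_a$ to some $o_b$. For a path from $s_a$ to $o_b$, (a) and (b) give $0<b-a<2\delta$. So given endpoints allow only finitely many $J$, and $G$ is $c$-path-bounded.

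*The plan.* Let $\lambda$ be the Cantor measure. Let $\kappa$ be a probability measure on the union of the bridges that charges each of its points. Put $\gamma=\frac13(s_\#\lambda+o_\#\lambda+\kappa)$. The support of $\gamma$ is $G$.

Both coordinate projections are injective on $G$. Hence a plan of finite cost with the marginals of $\gamma$ corresponds to a coupling of $\gamma$ with itself that is concentrated on the edges. Define $\chi$ to be $-1$ on the points $s_a$, $2$ on the points $o_a$, and $x_2$ on the remaining points $(x,y)$ of $G$. This bounded Borel function increases strictly along every edge that is not a loop. Since $\chi(q)-\chi(p)$ has integral $0$ under the coupling, the coupling is concentrated on loops. So the plan equals $\gamma$.

*Absence of a potential.* Suppose that a set $G'$ of full measure has a potential $\varphi$, and put $f(x,y)=\varphi(x)$. We may assume $G'\subset G$. The set $G'$ contains all bridges, and for some $N$ the set
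$$K=\{a\in C:\ s_a,o_a\in G',\ |f(s_a)|\le N,\ |f(o_a)|\le N\}$$
has positive outer $\lambda$-measure. By the density theorem, there are arbitrarily short intervals $Q$ in the construction of $C$ with $\lambda^*(K\cap Q)>\frac78\lambda(Q)$.

Let $(l,r)$ be the middle third of $Q$, and let $\delta$ be its length. Each of $[l-\delta/9,l]$ and $[r,r+\delta/9]$ has measure $\frac18\lambda(Q)$. So they contain points $a\in K$ and $b\in K$, respectively. By (a)–(c), there is a path in $G'$ from $s_a$ to $o_b$ with gain at least $1/\delta$. Now (2) gives $1/\delta\le2N$, which is false for small $\delta$. ∎

## 3. Characterizing the sets with a potential

### 3.1. From inequalities to potentials

The following lemma is [ASW, Theorem 3.1]. We include its proof because the functions it constructs are needed in Section 3.4.

**Lemma 3.1.** *If $f$ solves the system of $G$, then $G$ has a $c$-potential $\overline\varphi$ with $\overline\varphi(x)=f(x,y)$ on $G$.*

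*Proof.* Apply (1), in both orders, to two points of $G$ with the same second coordinate. This shows that $f(x,y)-c(x,y)$ depends only on $y$. Call this value $\overline g(y)$, and put $\overline g=+\infty$ outside the projection of $G$ to $Y$. Define
$$\overline\varphi(z)=(-\overline g)^c(z)=\inf_{(x,y)\in G}\big(c(z,y)-c(x,y)+f(x,y)\big).$$
For $(z,w)\in G$, every term is at least $f(z,w)$ by (1), and the term $(x,y)=(z,w)$ equals $f(z,w)$. Therefore
$$\overline\varphi(x)\le c(x,y)+\overline g(y)\ \text{ on }D,\qquad \overline\varphi(x)=c(x,y)+\overline g(y)=f(x,y)\ \text{ on }G.\tag{5}$$
It follows that $\overline\varphi^{\,c}(y)=-\overline g(y)$ whenever $(x,y)\in G$. Hence $G\subset\partial^c\overline\varphi$. ∎

### 3.2. Solving families of inequalities

**Lemma 3.2.** *Let $\alpha$ be a system on $I$, and suppose that $h:I\to[0,\infty)$ satisfies $F(i,j)\le h(i)+h(j)$ for all $i,j$. Then*
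$$f(j)=\inf_{i\in I}\big(h(i)-F(i,j)\big)\tag{6}$$
*is a solution, and $|f|\le h$.*

*Proof.* The hypothesis gives $f(j)\ge-h(j)$. The choice $i=j$ gives $f(j)\le h(j)$. If $j\to k$, then $F(i,k)\ge F(i,j)+\alpha(j,k)$ for every $i$. Taking infima gives $f(k)\le f(j)-\alpha(j,k)$. ∎

*Proof of Theorem 1.1.* (1)⇒(2). By Section 2.2, the system of $G$ has a solution $f$. The sets $\{|f|\le n\}$ cover $G$, and they are bounded in $G$ by (2).

(2)⇒(3). A finite union of bounded sets is bounded. So we may write $G=\bigcup_nA_n$ with bounded sets $A_1\subset A_2\subset\cdots$. Put
$$H_n(p)=\max\Big\{0,\ \sup_{q\in A_n}F(p,q),\ \sup_{q\in A_n}F(q,p)\Big\}<\infty.\tag{7}$$
Let $n(p)$ be the least $n$ with $p\in A_n$, and set $h(p)=H_{n(p)}(p)$. If $n(q)\le n(p)$, then $q\in A_{n(p)}$ and so $F(p,q)\le h(p)$. Otherwise $p\in A_{n(q)}$ and $F(p,q)\le h(q)$.

(3)⇒(1), together with the final assertion, follows from Lemmas 3.2 and 3.1. ∎

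### 3.3. Anchored graphs

*Proof of Theorem 1.2.* (1)⇒(2). Let $S$ be an anchoring and $\alpha$ a path-bounded system on $E$. Put $h(i)=2\|\alpha\|_{S(i)}$. Consider a path from $i$ to $j$, and take $v,t$ as in Definition 2. The gain of the path is at most $F(i,v)+F(v,j)$.

If $v\in S(i)$ and $t\preceq v$, then (3) bounds the gain by
$$F(i,v)-F(t,v)+F(t,j)\le2\|\alpha\|_{S(i)}+\|\alpha\|_{S(j)}.$$
If $v\in S(j)$ and $v\preceq t$, then (3) bounds it by
$$F(i,t)-F(v,t)+F(v,j)\le\|\alpha\|_{S(i)}+2\|\alpha\|_{S(j)}.$$
Thus
$$F(i,j)\le h(i)+h(j),\tag{8}$$
and Lemma 3.2 gives the required solution. For the system of a set $G$, Lemma 3.1 then gives a $c$-potential.

(2)⇒(1). For each pair $k\preceq l$ in $T(i)$, choose a path from $k$ to $l$. Let $S(i)$ consist of $i$, the points of $T(i)$, and the vertices of these finitely many paths. We claim that $S$ is an anchoring.

Suppose that a path from $i$ to $j$, with vertex set $P$, violates Definition 2. Put
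$$U=\{k:\ k\preceq v\text{ for some }v\in P\cap S(i)\},\qquad V=\{k:\ v\preceq k\text{ for some }v\in P\cap S(j)\}.$$
The violation means that $S(i)\cap S(j)$ is disjoint from $U\cup V$. Fix $N>\Phi_i(0)+\Phi_j(0)$ and define
$$f_1=-N\,\mathbf 1_{V\cap S(j)},\qquad f_2=N\,\mathbf 1_{(U\cap S(i))\,\cup\,(P\setminus S(j))}.$$
These functions have three properties.

- On $S(i)$ we have $f_1=0$ and $f_2=N\mathbf 1_U$. No edge enters $U$ from outside, so $f_2(k)\ge f_2(l)$ for every edge $k\to l$ within $S(i)$.
- On $S(j)$ we have $f_2=0$ and $f_1=-N\mathbf 1_V$. No edge leaves $V$, so $f_1(k)\ge f_1(l)$ for every edge $k\to l$ within $S(j)$.
- On $P$ we have $f_2=f_1+N$. Indeed, $(f_1,f_2)$ equals $(-N,0)$ on $P\cap S(j)$ and $(0,N)$ on $P\setminus S(j)$.

Define a system on $E$ by
$$\alpha(k,l)=\min\{f_1(k)-f_1(l),\ f_2(k)-f_2(l)\}\qquad\text{for }k\to l.$$
Both $f_1$ and $f_2$ are solutions, so $\alpha$ is path-bounded. Applying (2) to $f_1$ gives $F\le0$ on $S(i)\times S(i)$. Every edge within $S(i)$ has gain $0$, so the chosen paths give $F(k,l)\ge0$ whenever $k\preceq l$ in $T(i)$. Hence $\|\alpha\|_{T(i)}=0$. The same argument with $f_2$ gives $\|\alpha\|_{T(j)}=0$.

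By the third property, our path has gain $f_1(i)-f_1(j)=N$. The solution $f$ provided by condition (2) of the theorem therefore satisfies
$$N\le f(i)-f(j)\le\Phi_i(0)+\Phi_j(0),$$
a contradiction. ∎

**Remark 3.3.** Let $W$ be a set of cardinality $\aleph_1$ disjoint from $\mathbb N$. Let $E$ consist of the loops and all edges $n\to w$ with $n\in\mathbb N$ and $w\in W$. An anchoring would require $n\in S(w)$ or $w\in S(n)$ for each such edge. This is impossible when $w\notin\bigcup_nS(n)$, so $E$ has no anchoring.

Every system on $E$ is path-bounded. It is solvable exactly when a single real sequence eventually dominates all the sequences $\alpha(\cdot,w)$. Indeed, a solution $f$ gives the dominating sequence $f(n)+n$. Conversely, given a dominating sequence $f(n)$, one can choose each $f(w)$ sufficiently negative.

So all systems on $E$ are solvable if and only if the bounding number $\mathfrak b$ exceeds $\aleph_1$. This statement is independent of ZFC [Bl].

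### 3.4. The Borel case

Here $X,Y$ are Polish, $c$ is Borel, $G$ is analytic and $\mathbb N=\{0,1,\dots\}$.

Call a sequence $(q_k)_{k\in\mathbb N}$ in $G$ *escaping* if there is $p\in G$ with
$$\max\{F(p,q_k),F(q_k,p)\}>k\qquad\text{for all }k.$$
A subset of $G$ is bounded in $G$ exactly when it contains no escaping sequence. For real $t$, the set $\{(p,q)\in G^2:F(p,q)>t\}$ is a countable union, over the length of the path, of projections of analytic sets. So it is analytic. Consequently the escaping sequences form an analytic subset of $(X\times Y)^{\mathbb N}$.

Let $\sigma_n\in\mathbb N^n$ be the finite sequences fixed in [Le], where they are denoted $s^\omega_n$. Every finite sequence of natural numbers is an initial segment of some $\sigma_n$. Writing juxtaposition for concatenation, put
$$\mathbb L=\{\omega\in\mathbb N^{\mathbb N}:\ \omega\text{ begins with }\sigma_n0\text{ for infinitely many }n\}.$$
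A *fan* is a sequence $(\sigma_nk\,\omega)_{k\in\mathbb N}$, with $n\in\mathbb N$ and $\omega\in\mathbb N^{\mathbb N}$, all of whose terms lie in $\mathbb L$.

**Theorem 3.4** (Lecomte [Le, Theorem 1.6 and Lemma 2.1]). *Let $Z$ be Polish and $R\subset Z^{\mathbb N}$ analytic. Exactly one of the following holds.*

- *There is a Borel map $Z\to\mathbb N$ that is non-constant on every sequence in $R$.*
- *There is a continuous map $\mathbb L\to Z$ that takes every fan into $R$.*

*Moreover, every Baire measurable map $\mathbb L\to\mathbb N$ is constant on some fan.*

An extended-real function $u$ on a Polish space is *upper semianalytic* if every set $\{u>t\}$ is analytic. It is *lower semianalytic* if $-u$ is upper semianalytic. Upper semianalytic functions are preserved by well-defined sums, and by suprema over the sections of an analytic set. The same holds for lower semianalytic functions and infima. We need two consequences of the separation theorems.

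**(S1)** *If $u\le u'$, with $u$ upper and $u'$ lower semianalytic, then some Borel function lies between them.*

For rational $t$, Lusin's theorem [Ke, 14.7] gives a Borel set $B_t\supset\{u>t\}$ disjoint from $\{u'<t\}$. Take the function $z\mapsto\sup\{t:z\in B_t\}$.

**(S2)** *An upper semianalytic function $u<\infty$ has a real-valued Borel majorant.*

The sets $\{u>k\}$, $k\in\mathbb N$, have empty intersection. By Novikov's theorem [Ke, 28.5], they have Borel supersets $B_k$ with empty intersection. Take the function $z\mapsto\min\{k:z\notin B_k\}$.

*Proof of Theorem 1.3.* (1)⇒(2). If $(\varphi,\psi)$ is a Borel pair, then $f(x,y)=\varphi(x)$ is a solution, as in Section 2.2. The sets $\{p\in G:|f(p)|\le n\}$ are analytic and bounded in $G$.

(2)⇒(3). Let $G=\bigcup_{n\ge1}A_n$ as in (2), and suppose that a continuous map $\pi$ takes every fan to an escaping sequence. Colour $\omega\in\mathbb L$ by the least $n$ with $\pi(\omega)\in A_n$, and by $0$ if there is none. Analytic sets have the Baire property [Ke, 21.6], so this colouring is Baire measurable. By Theorem 3.4 it is constant on some fan. The image of that fan lies in $G$, so it is an escaping sequence within a single $A_n$. This is impossible.

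(3)⇒(1). Apply Theorem 3.4 to the set of escaping sequences. Intersecting the Borel colour classes with $G$ and taking finite unions, we write $G=\bigcup_nA_n$, where the $A_n$ are increasing, analytic and bounded in $G$.

*Step 1: a semianalytic solution.* The functions $H_n$ in (7), extended by $0$ outside $G$, are finite and upper semianalytic. By (S2) they have real-valued Borel majorants $\widetilde H_n$, which we may take increasing in $n$. Put
$$h(p)=\inf\{\widetilde H_n(p):\ p\in A_n\}.$$
This function is lower semianalytic, and on $G$ it equals $\widetilde H_{n(p)}(p)$. As in the proof of Theorem 1.1, $F(p,q)\le h(p)+h(q)$.

The solution $f$ given by (6), extended by $+\infty$ outside $G$, is lower semianalytic and satisfies $f\ge-h$. The functions $\overline g$ and $\overline\varphi$ built from $f$ in Lemma 3.1 are infima over sections of $G$. So they are lower semianalytic too.

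*Step 2: separation.* By (5) and (S1), there is a Borel function $\varphi_0$ on $X$ with
$$\sup_{y:(x,y)\in G}\big(-h(x,y)\big)\le\varphi_0(x)\le\overline\varphi(x).$$
Given a Borel function $\varphi_k\le\overline\varphi$, choose Borel functions $g_k$ and then $\varphi_{k+1}$ such that
$$\sup_{x:(x,y)\in D}\big(\varphi_k(x)-c(x,y)\big)\le g_k(y)\le\overline g(y),$$
$$\sup_{y:(x,y)\in G}\big(g_k(y)+c(x,y)\big)\le\varphi_{k+1}(x)\le\overline\varphi(x).$$
In each line the left side is upper semianalytic, and by (5) it does not exceed the right side. So (S1) applies.

Put $\varphi=\sup_k\varphi_k$ and $g=\sup_kg_k$. Then $\varphi(x)-c(x,y)\le g(y)$ on $D$, with equality on $G$. For $(x,y)\in G$ we have
$$-h(x,y)\le\varphi(x)\le\overline\varphi(x)<\infty,$$
so $\varphi(x)$ and $g(y)$ are finite. Set $\psi=-g$, and replace any value $+\infty$ of $\varphi$ or $\psi$ by $-\infty$. The result is a Borel pair for $G$. ∎

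## 4. Special cases

We now give conditions under which path-boundedness alone is enough.

**Proposition 4.1.** *Let $G$ be $c$-path-bounded. Assume one of the following.*

- *(a) There is a countable $\Omega\subset G$ such that every point of $G$ has both a path from $\Omega$ and a path to $\Omega$.*
- *(b) There is a finite $\Omega\subset G$ such that every point has a path from $\Omega$, or such that every point has a path to $\Omega$.*

*Then the graph of $G$ has an anchoring, and $G$ has a $c$-potential. If $X,Y$ are Polish, $c$ is Borel and $G$ is analytic, then $G$ also has a Borel pair.*

*Proof.* In case (a), write $\Omega=\{d_1,d_2,\dots\}$. Let $n(p)$ be the least $n$ such that $d_i\preceq p\preceq d_j$ for some $i,j\le n$. Put $S(p)=\{p,d_1,\dots,d_{n(p)}\}$, and consider a path from $p$ to $q$.

- If $n(p)\le n(q)$, take $v=p$ and $t=d_i\preceq p$ with $i\le n(p)$.
- Otherwise, take $v=q$ and $t=d_j\succeq q$ with $j\le n(q)$.

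In case (b), put $S(p)=\{p\}\cup\Omega$, and take $v=p$ or $v=q$ respectively. In both cases $S$ is an anchoring, and Theorem 1.2 gives a potential.

In the Borel setting, the functions $F(\cdot,d)$ and $F(d,\cdot)$ are $\mathcal A$-measurable for each $d\in\Omega$. Hence so is $h(p)=2\|\alpha\|_{S(p)}$. By (8), the sets $\{h\le n\}$ are bounded in $G$. Now apply Theorem 1.3. ∎

Case (b) is (R1), with the additional conclusion about Borel pairs. Case (a) has the following consequences.

**Corollary 4.2.** *The conclusions of Proposition 4.1 hold for a $c$-path-bounded set $G$ in each of the following cases.*

1. *$G$ is countable, or has no infinite black hole.*
2. *The graph of $G$ has countably many strongly connected components.*
3. *$X$ is a second countable space, and for each $(x,y)\in G$ the function $c(\cdot,y)$ is finite on a neighbourhood of $x$.*
4. *$X=\mathbb R$, and for each $(x,y)\in G$ the function $c(\cdot,y)$ is finite on a non-degenerate interval containing $x$, possibly as an endpoint.*
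5. *$X=Y=\mathbb R$, and $D$ is convex with non-empty interior.*

*Proof.* We verify condition (a) in each case.

(1) If $G$ is countable, take $\Omega=G$. Otherwise fix a countably infinite $\Omega_0\subset G$. The points reachable from $\Omega_0$ form an infinite set that no edge leaves, so this set is $G$. The points with no path to $\Omega_0$ form a proper subset $\Omega_1$ that no edge leaves, so $\Omega_1$ is finite. Take $\Omega=\Omega_0\cup\Omega_1$.

(2) Take one point from each component.

(3) For $O$ in a countable base of $X$, let $G_O=\{(x,y)\in G:\ x\in O,\ O\times\{y\}\subset D\}$. These sets cover $G$, and any two points of $G_O$ are joined by edges in both directions. So (2) applies.

(4) For rational $r$, let
$$G_r^+=\{(x,y)\in G:\ x<r,\ [x,r]\times\{y\}\subset D\},$$
and define $G_r^-$ in the same way with $x>r$. These sets cover $G$. Within $G_r^+$ we have $(x,y)\to(z,w)$ whenever $x\le z$, and within $G_r^-$ whenever $x\ge z$. Every subset of $\mathbb R$ has a countable subset that is both cofinal and coinitial in it. Choose such a subset of the projection of each $G_r^\pm$ to $X$, and lift it to $G_r^\pm$. Let $\Omega$ be the union of these lifts.

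(5) The non-empty horizontal sections of $D$ are non-degenerate intervals, except for at most two values of $y$. Points of $G$ with the same $y$ are joined by edges in both directions. Use the construction in (4), and add one point of $G$ for each exceptional value that occurs. ∎

Part (1) is the main theorem of [ASW]. Part (3) gives the existence statement of (R2) with no continuity of $c$ and no topology on $Y$. Parts (4) and (5) concern the setting of (R3) and assume no regularity of $c$ on its domain. They do not, however, produce the strongly connected extension of $G$ that is constructed in [BBG].

For $d=1$, the cost of Theorem 1.4 satisfies (4). This proves Theorem 1.4(1).

If $c$ is real-valued and $G$ is $c$-cyclically monotone, then the graph of $G$ is complete and $F(p,q)\le-\alpha(q,p)<\infty$. So part (2) recovers the Rockafellar–Rochet–Rüschendorf theorem. When $X,Y$ are Polish, $c$ is Borel and $G$ is analytic, it also gives a Borel pair on all of $G$.

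**Remark 4.3.** Anchorings exist beyond Proposition 4.1. Suppose that the graph of $G$ becomes a forest when loops and directions are ignored. Root each tree, and let $S(p)$ be the set of vertices on the segment from $p$ to its root. Every path from $p$ to $q$ passes through a point $t\in S(p)\cap S(q)$, and we may take $v=t$.

The irrational rotation example of Ambrosio and Pratelli [AP] is of this type. On the circle, let $c(x,x)=1$ and $c(x,x+\theta)=0$, where $\theta$ is irrational, and let $c=+\infty$ otherwise. The diagonal is $c$-path-bounded and its graph is a forest, so it has a potential. Every solution satisfies $f(x+\theta)\ge f(x)+1$, and Poincaré recurrence shows that no such real-valued function is Borel. Thus the conditions of Theorems 1.1 and 1.3 differ even for compact $G$.
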